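\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leaf}{\mathfrak{L}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\dist}{\operatorname{dist}}

\title[Inertial manifolds via a two-point estimate]{Inertial manifolds and foliations for cocycles in Banach spaces via a two-point estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M.~Anikushin's theorem on horizontal and vertical leaves for cocycles that are squeezed in a field of quadratic cones. One estimate, which bounds the difference of two trajectories by its values at the ends of a time interval, yields both families of leaves, their $C^1$-differentiability, the exponential tracking and the continuity of inertial manifolds. Asymptotic compactness and uniform bounds for the projectors are not needed.

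The theorem was also stated under one-sided squeezing conditions. We prove it when their two exponents are ordered, show by a planar example that it fails in general, and prove the existence statements that remain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}
Inertial manifolds were introduced by C.~Foias, G.R.~Sell and R.~Temam \cite{FST}. Their construction from an invariant cone and a squeezing property was developed by J.~Mallet-Paret and G.R.~Sell \cite{MS}, J.C.~Robinson \cite{Rob}, A.V.~Romanov \cite{Rom} and N.~Koksch \cite{Kok}, among others. For ordinary differential equations, R.A.~Smith \cite{Smith} expressed both properties by one inequality for an indefinite quadratic form.

M.~Anikushin \cite{A}, continuing \cite{A0}, carried Smith's approach over to cocycles in Banach spaces, with forms that depend on the fibre and need not be coercive. The main theorem of \cite{A} says that the trajectories are organized into finite-dimensional horizontal leaves and complementary vertical leaves. The leaves are $C^1$-graphs, and each vertical leaf meets each admissible manifold exactly once. A distinguished horizontal leaf is then an inertial manifold with exponential tracking. These statements are Theorems 3.1.1, 3.2.1, 3.3.1, 3.3.2, 4.1.1, 4.1.2, 4.2.1 and Corollary 3.2.1 of \cite{A}. Their proof uses a perturbation of the cones, the graph transform of admissible manifolds, the Kuratowski measure of noncompactness and a separate differentiability argument for each family of leaves. Our aim is to obtain them from a single estimate.

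\subsection{Earlier methods and what we take from them}
The closest argument known to us is that of S.~Zelik \cite[Section 2.7]{Zel} and of A.~Kostianko and S.~Zelik \cite[Sections 3--5]{KZ}. They treat parabolic equations with a bounded nonlinearity in a Hilbert space and the form given by a difference of squared norms. The manifold is a limit of solutions to boundary value problems, which are solved by invariance of domain. We use the same scheme. They also show, by perturbing the form, that a strict cone inequality contains an exponential gap. This principle is familiar from the work of J.~Lewowicz \cite{Lew} on hyperbolicity.

Estimates through the data at both ends of an interval go back to L.P.~Shilnikov \cite{Shi}. Stable and unstable objects are treated symmetrically by M.~Chaperon \cite{Cha} and D.~Chen \cite{Chen}. Passing differentiability at a point to a limit in a pointed Lipschitz norm is the idea behind the Lipschitz jets of M.W.~Hirsch, C.C.~Pugh and M.~Shub \cite{HPS}. The setting, the orthogonal splitting and the use of smoothing in \eqref{eq:smooth} come from \cite{A}.

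\subsection{Features of the present proof}
We first replace the integral squeezing inequality by a pointwise one. The positive part of the form then decays geometrically forward in time, and its negative part decays backward. This gives the two-point estimate \eqref{eq:main}, which has the same form for both families of leaves and needs no coercivity on the positive subspace.

By that estimate, the boundary value problem of length $N$ with datum $p$ approximates a leaf with error $O(\rho^{2N}\|p\|)$, where $\rho<1$. The factor $\rho^{2N}$ gives existence without compactness, and the factor $\|p\|$ gives differentiability. Tracking is the intersection of two graphs. Beyond calculus, the proof uses only the contraction principle and Brouwer's theorem on invariance of domain.

A word on the hypotheses is necessary. The basic assumption of \cite{A} is a squeezing inequality \textbf{(H3)} for all pairs of trajectories, but the theorems there are stated under two one-sided relaxations of it. The proof of \cite[Lemma 3.1.4]{A} uses the unrestricted inequality, and this cannot be avoided: under the relaxations alone the theorems are false. We prove them under \textbf{(H3)} and under the relaxations with ordered exponents. For arbitrary exponents we prove the existence assertions.

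This paper is organized as follows. Section \ref{sec:prelim} contains the hypotheses. In Section \ref{sec:fol} we state and prove the main theorem, and in Section \ref{sec:im} we apply it to inertial manifolds. Section \ref{sec:weak} deals with the one-sided conditions and is not used elsewhere.

\section{Preliminaries: cocycles, hypotheses and leaves}\label{sec:prelim}

\subsection{Semicocycles and quadratic cone fields}
Let $(\E,\|\cdot\|)$ be a real Banach space continuously embedded into a normed space $(\Hh,|\cdot|_{\Hh})$. A complex space is regarded as a real one. Let $\vartheta$ be a continuous semiflow on a metric space $\Q$. A \emph{semicocycle} is a jointly continuous family $\psi^t(q,\cdot)\colon\E\to\E$, $t\ge0$, with $\psi^0(q,v)=v$ and $\psi^{t+s}(q,v)=\psi^t(\vartheta^sq,\psi^s(q,v))$. A \emph{trajectory over $q$} on an interval is a function $u$ with $u(t)=\psi^{t-s}(\vartheta^sq,u(s))$ for $s\le t$. When negative times occur, a backward orbit of $q$ is fixed.

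\begin{description}
\item[(H1)] There are symmetric operators $P(q)\in\mathcal L(\E;\E^*)$ with $\|P(q)\|\le M$. For each $q$, the space $\E$ is a direct sum of a subspace on which $V_q(v):=\langle v,P(q)v\rangle$ is positive and a subspace $\E^-(q)$ on which it is negative.
\item[(H2)] $\dim\E^-(q)=j<\infty$ for all $q$.
\end{description}

Let $\E^+(q)$ be the $V_q$-orthogonal complement of $\E^-(q)$. Since $V_q$ is definite on the finite-dimensional space $\E^-(q)$, we have $\E=\E^+(q)\oplus\E^-(q)$ with bounded projectors $\Pi^\pm=\Pi^\pm_q$. The form is positive on $\E^+(q)$. Otherwise it would be nonpositive on a subspace of dimension $j+1$, and such a subspace meets the positive subspace from \textbf{(H1)} nontrivially. The seminorms $|v|_\pm:=|V_q(\Pi^\pm v)|^{1/2}$ satisfy
\begin{equation}\label{eq:seminorms}
V_q(v)=|v|_+^2-|v|_-^2,\qquad |v|_\pm^2\le M\|\Pi^\pm v\|^2,\qquad |v|_-\ge C_q\|\Pi^-v\|
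\end{equation}
with some $C_q>0$.

Fix a bounded Borel function $\nu_0\colon\Q\to\R$, of any sign, and put $\nu(t,q):=\int_0^t\nu_0(\vartheta^sq)\,ds$. For a pair of trajectories $u,v$ over $q$ we always write
\[
\Delta(t):=e^{\nu(t,q)}\bigl(u(t)-v(t)\bigr),\qquad W(t):=V_{\vartheta^tq}(\Delta(t)).
\]

\begin{description}
\item[(H3)] There are $\delta>0$ and $\tau_P\ge0$ such that every pair satisfies
\[
W(t)-W(s)\le-\delta\int_s^t|\Delta(r)|_{\Hh}^2\,dr\quad\text{whenever }t-s\ge\tau_P.
\]
\item[(ULIP)] There is $\tau_S\ge0$, and for each $T>0$ there is $L_T$, such that $\|\psi^t(q,v_1)-\psi^t(q,v_2)\|$ is at most $L_T\|v_1-v_2\|$ for $t\in[0,T]$ and at most $L_T|v_1-v_2|_{\Hh}$ for $t\in[\tau_S,\tau_S+T]$.
\item[(DIFF)] There is a linear semicocycle $L(t;q,v)$ over the skew-product semiflow on $\Q\times\E$ that satisfies \textbf{(ULIP)}. For $t\ge\tau_D$, with some $\tau_D\geq 0$, it is the Fr\'echet derivative of $\psi^t(q,\cdot)\colon\E\to\E$ at $v$. The maps $v\mapsto L(t;q,v)\in\mathcal L(\E;\Hh)$ are continuous.
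\end{description}
The hypothesis \textbf{(DIFF)} of \cite{A} implies ours and also requires $L$ to be asymptotically compact.

\subsection{Pointwise squeezing}
Put $\Lambda:=L_{\tau_S+1}e^{(\tau_S+1)\sup|\nu_0|}$. By \textbf{(ULIP)}, $\|\Delta(t)\|\le\Lambda|\Delta(r)|_{\Hh}$ for $t-\tau_S-1\le r\le t-\tau_S$. Integration in $r$ gives
\begin{equation}\label{eq:smooth}
\|\Delta(t)\|^2\le\Lambda^2\int_{t-\tau_S-1}^t|\Delta(r)|_{\Hh}^2\,dr.
\end{equation}
Hence \textbf{(H3)} implies the following property, with $c=\delta\Lambda^{-2}$ and $T=\max\{\tau_P,\tau_S+1\}$.

\begin{description}
\item[(SQ)] There are $c,T>0$ such that every pair satisfies
\[
W(t)+c\|\Delta(t)\|^2\le W(s)\quad\text{whenever }t-s\ge T.
\]
\end{description}
This is all we use of \textbf{(H3)}. We enlarge $T$ so that it exceeds $\tau_D$ and $\tau_S+1$, for both $\psi$ and $L$ if \textbf{(DIFF)} holds, and we take $T$ as the unit of time. Thus $T=1$ and
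\begin{equation}\label{eq:lip}
\|\Delta(t)\|\le C\|\Delta(s)\|\quad(0\le t-s\le1),\qquad \|\Delta(s+1)\|\le C|\Delta(s)|_{\Hh}.
\end{equation}

\subsection{Admissible sets and leaves}
Let $\varkappa\in(0,1)$. A set $\M\subset\E$ is \emph{$\varkappa$-admissible} over $q$ if $\Pi^-_q\colon\M\to\E^-(q)$ is a homeomorphism and $|m-m'|_+\le\varkappa|m-m'|_-$ for all $m,m'\in\M$. We denote the inverse homeomorphism by $\Phi_\M$ and its Lipschitz constant, if finite, by $L(\M)$.

Let $\sigma$ be a sign, $I_-:=(-\infty,0]$ and $I_+:=[0,+\infty)$. Two trajectories over $q$ on $I_\sigma$ are \emph{$\sigma$-equivalent} if $\sigma W\ge0$ on $I_\sigma$. The \emph{leaf} of a trajectory $z$ is
\[
\Leaf^\sigma(z):=\{u(0)\mid u\text{ is $\sigma$-equivalent to }z\}.
\]
It is called \emph{horizontal} for $\sigma=-$ and \emph{vertical} for $\sigma=+$. We write $\Leaf^\sigma_t(z)$ for the leaf of $z(t+\cdot)$ over $\vartheta^tq$.

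For $\sigma=-$ the trajectories extend to $\R$, and \textbf{(SQ)} gives $W\le0$ on all of $\R$. So our two relations are the pseudo-ordering and the positive equivalence of \cite{A}.

\section{Construction of the foliations}\label{sec:fol}

\subsection{Statement of the theorem}
Put $\rho:=(1+c/M)^{-1/2}\in(0,1)$. The letter $C$ denotes constants that depend only on the uniform constants in the hypotheses. In estimates involving $\sigma=+$ they may also depend on $C_q$, except in \eqref{eq:track}.

\begin{theorem}\label{th:main}
Let \textbf{(H1)}, \textbf{(H2)}, \textbf{(ULIP)} and \textbf{(H3)}, or just \textbf{(SQ)} in place of \textbf{(H3)}, be satisfied. Let $z$ be a trajectory over $q$ on $I_\sigma$.
\begin{enumerate}
\item[1)] Two trajectories are $\sigma$-equivalent if and only if $\int_{I_\sigma}|\Delta|^2_{\Hh}\,dt<\infty$, and in this case
\begin{equation}\label{eq:decay}
\|\Delta(t)\|\le C\rho^{|t|}\|\Pi^\sigma_q\Delta(0)\|\quad\text{for }t\in I_\sigma.
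\end{equation}
In particular, $\sigma$-equivalence is an equivalence relation. The map $\Pi^\sigma_q\colon\Leaf^\sigma(z)\to\E^\sigma(q)$ is a bijection with a Lipschitz inverse $\Phi^\sigma$.

\item[2)] The leaf $\Leaf^-(z)$ is $\varkappa$-admissible whenever $(1-\varkappa^2)M\|\Pi^-_q\|^2\le c$, and $L(\Leaf^-(z))\le(\|P(q)\|/c)^{1/2}$. For $t\ge0$ the map $\psi^t(q,\cdot)\colon\Leaf^-(z)\to\Leaf^-_t(z)$ is a bi-Lipschitz bijection.

\item[3)] Let $v\in\E$. Every admissible set $\M$ over $q$ contains exactly one point $v^*$ of the vertical leaf through $v$. If $V_q(m-m')\le-\mu\|m-m'\|^2$ on $\M$ for some $\mu>0$, then for $t\ge0$
\begin{equation}\label{eq:track}
\|\psi^t(q,v)-\psi^t(q,v^*)\|\le C(1+\mu^{-1})\,\rho^te^{-\nu(t,q)}\dist(v,\M).
\end{equation}
One can take $\mu=c$ for a horizontal leaf, and $\mu=(1-\varkappa)C_q^2L(\M)^{-2}$ for a Lipschitz $\varkappa$-admissible set.

\item[4)] Under \textbf{(DIFF)} the map $\Phi^\sigma$ is $C^1$ in the sense of Fr\'echet. The tangent space to $\Leaf^\sigma(z)$ at $z(0)$ is the corresponding leaf of the zero trajectory of the linearization along $z$. The bijection in item 2) is a $C^1$-diffeomorphism whose differential is the restriction of $L(t;q,\cdot)$.
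\end{enumerate}
\end{theorem}

With $c=\delta\Lambda^{-2}$, the Lipschitz bound in item 2) does not exceed the one in \cite{A}. If $\sup_q\|\Pi_q^-\|<\infty$, which is the hypothesis \textbf{(PROJ)} of \cite{A}, then $\varkappa$ can be chosen independently of $q$.

\subsection{The two-point estimate and the two-point problem}
For a real number $x$ put $[x]_\pm:=\max\{\pm x,0\}$.

\begin{lemma}\label{lem:est}
Let $a\le n\le b$ be integers. Any pair of trajectories on $[a,b]$ satisfies
\begin{gather}
[W(n)]_+\le\rho^{2(n-a)}[W(a)]_+,\qquad [W(n)]_-\le\rho^{2(b-n)}[W(b)]_-,\label{eq:parts}\\
c\|\Delta(n)\|^2\le\rho^{2(n-1-a)}[W(a)]_++\rho^{2(b-n)}[W(b)]_-\quad\text{if }n>a.\label{eq:two}
\end{gather}
\end{lemma}
\begin{proof}
Put $\varepsilon:=c/M$. Since $|W|\le M\|\Delta\|^2$, from \textbf{(SQ)} we get
\[
W(n)+\varepsilon|W(n)|\le W(n-1).
\]
If $W(n)>0$, this says that $W(n)\le\rho^2W(n-1)$. If $W(n-1)<0$, it says that $W(n)<0$ and $|W(n-1)|\le(1-\varepsilon)|W(n)|\le\rho^2|W(n)|$. Iteration gives \eqref{eq:parts}. Then \eqref{eq:two} follows from $c\|\Delta(n)\|^2\le[W(n-1)]_++[W(n)]_-$.
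\end{proof}

Let $J_N$ be the interval between $0$ and $\sigma N$. For a pair of trajectories on $J_N$ put $d:=[\sigma W(\sigma N)]_-^{1/2}$. Thus $d\le M^{1/2}\|\Delta(\sigma N)\|$, and $d=0$ if $\sigma W(\sigma N)\ge0$. We claim that
\begin{equation}\label{eq:main}
\|\Delta(\sigma n)\|\le C\bigl(\rho^n\|\Pi^\sigma_q\Delta(0)\|+\rho^{N-n}d\bigr)\quad\text{for }n=0,\dots,N-1.
\end{equation}
Indeed, $[\sigma W(0)]_+\le M\|\Pi_q^\sigma\Delta(0)\|^2$ by \eqref{eq:seminorms}. So \eqref{eq:main} follows from \eqref{eq:two}, unless $\sigma=+$ and $n=0$. In that case \eqref{eq:seminorms} and \eqref{eq:parts} give
\[
C_q^2\|\Pi^-\Delta(0)\|^2\le|\Delta(0)|_+^2-W(0)\le M\|\Pi^+\Delta(0)\|^2+\rho^{2N}d^2.
\]

Recall Brouwer's theorem: a continuous injection between real vector spaces of the same finite dimension has open image.

\begin{lemma}\label{lem:bvp}
For integers $a<b$ and $x,y\in\E$, there is exactly one trajectory $u$ on $[a,b]$ with $\Pi^+(u(a)-x)=0$ and $\Pi^-(u(b)-y)=0$.
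\end{lemma}
\begin{proof}
If a pair has $\Delta(a)\in\E^-(\vartheta^aq)$, then by \eqref{eq:seminorms} and \textbf{(SQ)}
\begin{equation}\label{eq:expand}
C_{\vartheta^aq}^2\|\Delta(a)\|^2\le-W(a)\le-W(b)\le M\|\Pi^-\Delta(b)\|^2.
\end{equation}
So the continuous map $\zeta\mapsto\Pi^-\psi^{b-a}(\vartheta^aq,x+\zeta)$ from $\E^-(\vartheta^aq)$ to $\E^-(\vartheta^bq)$ is injective and has closed image. The image is also open, so the map is onto.
\end{proof}

\subsection{Horizontal and vertical leaves}

\begin{proof}[Proof of item 1)]
For a $\sigma$-equivalent pair, $d=0$ for every $N$. So \eqref{eq:main} and \eqref{eq:lip} give \eqref{eq:decay}, and the integral is finite.

Conversely, if the integral is finite, the sequence $\Delta(\sigma N)$ is bounded by \eqref{eq:smooth}. Whenever this sequence is bounded, \eqref{eq:parts} gives
\[
[\sigma W(\sigma n)]_-\le\rho^{2(N-n)}M\|\Delta(\sigma N)\|^2\to0\quad\text{as }N\to\infty.
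\]
Thus $\sigma W\ge0$ at the integer points of $I_\sigma$, and by \textbf{(SQ)} at all its points.

Finiteness of the integral is a transitive relation. Hence \eqref{eq:decay} applies to any two trajectories equivalent to $z$, and $\Pi_q^\sigma$ is injective on the leaf with a Lipschitz inverse.

To prove surjectivity, fix $p\in\E^\sigma(q)$. By Lemma \ref{lem:bvp} there is a unique trajectory $u_N$ on $J_N$ with
\begin{equation}\label{eq:bvp}
\Pi^\sigma_q\bigl(u_N(0)-z(0)\bigr)=p,\qquad u_N(\sigma N)-z(\sigma N)\in\E^\sigma(\vartheta^{\sigma N}q).
\end{equation}
Let $\Delta_N$ correspond to the pair $u_N,z$. This pair has $d=0$, so by \eqref{eq:main}
\begin{equation}\label{eq:size}
\|\Delta_N(\sigma n)\|\le C\rho^n\|p\|\quad\text{for }0\le n<N.
\end{equation}
For $N'>N\ge2$ apply \eqref{eq:main} on $J_{N-1}$ to the pair $u_N,u_{N'}$. The first term vanishes, and $d\le C\rho^N\|p\|$ by \eqref{eq:size}. Therefore
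\[
\|\Delta_N(\sigma n)-\Delta_{N'}(\sigma n)\|\le C\rho^{2N-n}\|p\|\quad\text{for }0\le n<N-1.
\]
So $u_N$ converges at every integer point of $I_\sigma$. By continuity of $\psi$, the limits lie on a trajectory $u$. It is $\sigma$-equivalent to $z$ by \eqref{eq:size}, and $\Pi_q^\sigma(u(0)-z(0))=p$. This proves surjectivity, together with the error bound
\begin{equation}\label{eq:error}
\bigl\|\Phi^\sigma\bigl(\Pi_q^\sigma z(0)+p\bigr)-u_N(0)\bigr\|\le C\rho^{2N}\|p\|.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of item 2)]
Let $x$ be the difference of two points of $\Leaf^-(z)$. Their trajectories have $W(-1)\le0$, so \textbf{(SQ)} gives
\begin{equation}\label{eq:coercive}
c\|x\|^2\le-V_q(x)=|x|_-^2-|x|_+^2.
\end{equation}
Both bounds now follow from $|x|_-^2\le\|P(q)\|\,\|\Pi_q^-x\|^2\le M\|\Pi_q^-\|^2\|x\|^2$.

The condition that $W\le0$ on $\R$ is invariant under time shifts, so $\psi^t(q,\cdot)$ maps $\Leaf^-(z)$ onto $\Leaf^-_t(z)$. This map is Lipschitz by \textbf{(ULIP)}, and it has a Lipschitz inverse by \eqref{eq:decay} over $\vartheta^tq$.
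\end{proof}

\subsection{Exponential tracking}

\begin{proof}[Proof of item 3)]
Let $\Phi^+$ parametrize the vertical leaf through $v$. Differences $x$ of points of this leaf satisfy $|x|_-\le|x|_+$. Hence
\[
\Gamma:=\Pi^-\circ\Phi^+\circ\Pi^+\circ\Phi_\M
\]
is a $\varkappa$-contraction of $(\E^-(q),|\cdot|_-)$. The point $\Phi_\M(\zeta)$ lies on the leaf exactly when $\Gamma(\zeta)=\zeta$. So $v^*$ exists and is unique.

For $m\in\M$ put $r:=\|v^*-m\|$ and $s:=\|v-m\|$. Then
\[
0\le V_q\bigl((v^*-m)+(m-v)\bigr)\le-\mu r^2+2Mrs+Ms^2,
\]
whence $r\le(1+2M/\mu)s$. It follows that
\begin{equation}\label{eq:phase}
\|v-v^*\|\le2(1+M/\mu)\dist(v,\M).
\end{equation}
The trajectories of $v$ and $v^*$ have $W\ge0$, so \eqref{eq:two} and \eqref{eq:lip} give $\|\Delta(t)\|\le C\rho^t\|v-v^*\|$ with $C$ independent of $q$. This proves \eqref{eq:track}. The stated values of $\mu$ come from \eqref{eq:coercive} and \eqref{eq:seminorms}.
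\end{proof}

\subsection{$C^1$-differentiability of the leaves}

\begin{proof}[Proof of item 4)]
Apply \textbf{(SQ)} to the trajectories starting at time $s$ from $z(s)+h\xi$ and $z(s)$, divide by $h^2$ and let $h\to0$. We see that $L$ satisfies \textbf{(SQ)} with the same forms and constants. So everything proved so far holds for the linearization along $z$. Let $\xi_N$ solve \eqref{eq:bvp} for the linearization, with the zero trajectory in place of $z$, and put $D_Np:=\xi_N(0)$. The map $D_N$ is linear. By \eqref{eq:error}, it converges to the parametrization $D$ of the leaf of the zero trajectory, and $\|D-D_N\|\le C\rho^{2N}$.

\emph{The derivative.} Fix $N$, write $J_N=[a,b]$ and $L_N:=L(N;\vartheta^aq,z(a))$, and let $p\to0$. The vector $h:=u_N(a)-z(a)$ is $O(\|p\|)$, by \eqref{eq:size} if $\sigma=+$ and by \eqref{eq:expand} if $\sigma=-$. Hence
\[
u_N(b)-z(b)=L_Nh+o(\|p\|).
\]
Since $u_N-z$ and $\xi_N$ obey the same boundary conditions, the vector $e:=h-\xi_N(a)$ satisfies $\Pi^+e=0$ and $\Pi^-L_Ne=o(\|p\|)$. By \eqref{eq:expand} for the linearization, $e=o(\|p\|)$. Thus $u_N-z-\xi_N$ is $o(\|p\|)$ at both $a$ and $b$, one of which is $0$. With \eqref{eq:error} this gives
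\[
\bigl\|\Phi^\sigma\bigl(\Pi_q^\sigma z(0)+p\bigr)-z(0)-Dp\bigr\|\le C\rho^{2N}\|p\|+o(\|p\|).
\]
As $N$ is arbitrary, $D$ is the Fr\'echet derivative of $\Phi^\sigma$ at $\Pi^\sigma_qz(0)$. Any trajectory of the equivalence class can serve as $z$, so $\Phi^\sigma$ is differentiable everywhere.

\emph{Continuity for $\sigma=-$.} Here $D_N=L_N\bigl(\Pi^-L_N|_{\E^-(\vartheta^{-N}q)}\bigr)^{-1}$. On the leaf, $z(-N)$ depends continuously on $z(0)$ by \eqref{eq:decay}. The semicocycle $L$ is strongly continuous and $\E^-(\vartheta^{-N}q)$ is finite-dimensional. So $D_N$ is continuous in $z(0)$, and so is its uniform limit $D$.

\emph{Continuity for $\sigma=+$.} Let $\widetilde D$ correspond to another point $\widetilde z(0)$ of the leaf. Denote by $K$ and $\widetilde K$ the operators $e^{\nu(N,q)}L(N;q,\cdot)$ at $z(0)$ and $\widetilde z(0)$. For a unit vector $p\in\E^+(q)$, the vector $e:=Dp-\widetilde Dp$ lies in $\E^-(q)$. So \eqref{eq:main} on $J_{N+1}$ and \eqref{eq:lip}, for the linearization along $z$, give $\|e\|\le C\rho^N|Ke|_{\Hh}$. In
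\[
Ke=KDp-\widetilde K\widetilde Dp+(\widetilde K-K)\widetilde Dp
\]
the first two terms have norm at most $C\rho^N$, and $\|\widetilde Dp\|\le C$, all by \eqref{eq:decay}. Therefore
\[
\|D-\widetilde D\|\le C\rho^{2N}+C\|\widetilde K-K\|_{\mathcal L(\E;\Hh)}.
\]
Let $\widetilde z(0)\to z(0)$ and then $N\to\infty$.

\emph{The map between horizontal leaves.} For $t\ge1$, the map $\psi^t(q,\Phi^-(\cdot))$ is $C^1$ by the chain rule, the strong continuity of $L$ and \textbf{(H2)}. So the bijection in item 2) is $C^1$, and it is a diffeomorphism because its inverse is Lipschitz. For $t<1$ it is the time-$(t+1)$ map followed by the inverse of a time-$1$ map. The cocycle identity for $L$ then identifies its differential.
\end{proof}

\begin{remark}
For $t\ge\tau_D$, the chain rule also shows that $\psi^t(q,\cdot)\colon\Leaf^+(z)\to\Leaf^+_t(z)$ is differentiable, its differential being the restriction of $L(t;q,\cdot)$. This differential is continuous strongly and in the norm of operators into $\Hh$. We read item (3) of \cite[Theorem 3.3.2]{A} in this sense. Continuity in the norm of operators into $\E$ holds if $\E=\Hh$ or if $\psi^t(q,\cdot)$ is itself $C^1$. We do not claim it otherwise.
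\end{remark}

\section{Inertial manifolds}\label{sec:im}

\subsection{Principal leaves and their continuity}
Now let $\vartheta$ be a flow. A complete trajectory $u$ over $q$ is \emph{amenable} if $\int_{-\infty}^0e^{2\nu(t,q)}|u(t)|_{\Hh}^2\,dt<\infty$. Let $\A(q)$ be the set of values at time $0$ of such trajectories. We use two more hypotheses from \cite{A}.

\begin{description}
\item[(BA)] Over each $q$ there is a complete trajectory $w_q$, and $\|w_q(t)\|\le M_b$ for all $q$ and all $t\le0$.
\item[(CD)] The operator $P(q)$ and the projector $\Pi_q^d$ onto $\E^-(q)$ given by the splitting in \textbf{(H1)} are norm-continuous in $q$.
\end{description}

\begin{theorem}\label{th:im}
Under the hypotheses of Theorem \ref{th:main}, let $\A(q)\ne\emptyset$ for all $q$.
\begin{enumerate}
\item[1)] Each $\A(q)$ is a horizontal leaf, and $\psi^t(q,\A(q))=\A(\vartheta^tq)$. Thus $\A(q)$ is a $j$-dimensional Lipschitz admissible manifold, of class $C^1$ under \textbf{(DIFF)}. Each $v\in\E$ is tracked by the point $v^*\in\A(q)$ of its vertical leaf, and \eqref{eq:track} holds with $\mu=c$.
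\item[2)] Suppose also that \textbf{(BA)} and \textbf{(CD)} hold, $\nu_0$ is continuous and $\inf\nu_0>0$. Then the maps $(q,\zeta)\mapsto\Phi_{\A(q)}(\zeta)$, where $\zeta\in\E^-(q)$, and $(q,v)\mapsto v^*$ are continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
1) By the integral criterion of Theorem \ref{th:main}, the amenable trajectories over $q$ form one equivalence class. Amenability is preserved by time shifts.

2) Applying $\Pi^d_q$ to a basis of $\E^-(q_0)$, we get a continuous basis $e_i(q)$ of $\E^-(q)$ for $q$ near $q_0$. Let $(g^{il})$ be the inverse of the matrix $(\langle e_i,P(q)e_l\rangle)$. Then $\Pi^-_qv=\sum g^{il}\langle e_l,P(q)v\rangle e_i$, so $\Pi_q^-$ is norm-continuous.

Let $(q_k,\zeta_k)\to(q,\zeta)$, and let $u_k$ and $u$ be the amenable trajectories with these base points and projections at time $0$. Compare them with the amenable trajectories $w_{q_k}$ and $w_q$. By \eqref{eq:decay}, the numbers $e^{\nu(-N,q_k)}\|u_k(-N)\|$ and $e^{\nu(-N,q)}\|u(-N)\|$ have a bound $B$ independent of $k$ and $N$.

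Fix $N$, and let $\widetilde u_k$ be the trajectory over $q_k$ that starts from $u(-N)$ at time $-N$. Then $\widetilde u_k(0)\to u(0)$, and by \eqref{eq:main}
\[
\|u_k(0)-\widetilde u_k(0)\|\le C\|\zeta_k-\Pi^-_{q_k}\widetilde u_k(0)\|+C\rho^Ne^{\nu(-N,q_k)}\|u_k(-N)-u(-N)\|.
\]
Hence $\limsup_k\|u_k(0)-u(0)\|\le2CB\rho^N$ for every $N$, and $u_k(0)\to u(0)$.

Finally, let $(q_k,v_k)\to(q,v)$. The points $v_k^*$ are bounded by \eqref{eq:phase} and \textbf{(BA)}. So every subsequence of $\Pi^-_{q_k}v_k^*$ has a convergent subsequence, along which $v_k^*$ tends to a point of $\A(q)$ by what we just proved. The inequalities $W(t)\ge0$ pass to the limit, so this point is $v^*$.
\end{proof}

\section{One-sided squeezing}\label{sec:weak}

The relaxations of \textbf{(H3)} in \cite{A} use the same forms $V_q$ and two exponents $\alpha_0,\beta_0$, with integrals $\alpha(t,q),\beta(t,q)$. The sign of $W$ does not depend on the exponent.
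\begin{description}
\item[$\textbf{(H3)}^-_w$] The inequality in \textbf{(H3)} holds with $\nu_0=\alpha_0$ whenever $W(s)\le0$.
\item[$\textbf{(H3)}^+_w$] The inequality in \textbf{(H3)} holds with $\nu_0=\beta_0$ whenever $W(t)\ge0$.
\end{description}
We keep \textbf{(H1)}, \textbf{(H2)} and \textbf{(ULIP)}. By \eqref{eq:smooth}, these conditions give \textbf{(SQ)} with the same exponents and sign restrictions. We denote the resulting properties by $\textbf{(SQ)}^-$ and $\textbf{(SQ)}^+$.

\subsection{Ordered exponents}

\begin{proposition}
Suppose both one-sided conditions hold and $\alpha_0\le\nu_0\le\beta_0$. Then \textbf{(SQ)} holds with the exponent $\nu_0$. Hence Theorems \ref{th:main} and \ref{th:im} apply.
\end{proposition}
\begin{proof}
Divide the inequality in \textbf{(SQ)} by $e^{2\nu(s,q)}$. The exponent then enters only through a factor on the left-hand side. That side is nonpositive in $\textbf{(SQ)}^-$, so the exponent may be raised there. It is nonnegative in $\textbf{(SQ)}^+$, so the exponent may be lowered there. Thus the inequality holds with $\nu_0$ unless $W(s)>0>W(t)$.

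In the remaining case let $t-s\ge2T$ and $r:=t-T$. If $W(r)\le0$, then $W(t)+c\|\Delta(t)\|^2\le W(r)<W(s)$. If $W(r)>0$, then $c\|\Delta(r)\|^2\le W(s)$, while $W(t)<0$ and $\|\Delta(t)\|\le C\|\Delta(r)\|$. So \textbf{(SQ)} holds with $2T$ and a smaller $c$.
\end{proof}

Item 2) of Theorem \ref{th:main} keeps the original value of $c$, since \eqref{eq:coercive} uses only $\textbf{(SQ)}^-$.

\subsection{A counterexample}
Take a smooth function $h\colon\R\to\R$ with $|h'|\le\ell$ that fixes $0$, $1$, $3$ and interchanges $-1$ and $2$. In $\E=\Hh=\R^2$ consider
\[
\dot x=y-h(x),\qquad \dot y=x-h(y),\qquad V(x,y):=-xy.
\]
Here $\E^-$ is spanned by $(1,1)$ and $\E^+$ by $(1,-1)$. The difference $(\xi,\eta)$ of two solutions satisfies $\dot\xi=\eta-a\xi$ and $\dot\eta=\xi-b\eta$ with $|a(t)|,|b(t)|\le\ell$. So
\[
\frac{d}{dt}V(\xi,\eta)+(a+b)V(\xi,\eta)=-(\xi^2+\eta^2).
\]
Thus the inequality $V\le0$ persists forward in time and $V\ge0$ persists backward. It follows that $\textbf{(H3)}^-_w$ holds with $\alpha_0=\ell$ and $\textbf{(H3)}^+_w$ holds with $\beta_0=-\ell$. The flow is smooth and Lipschitz, and the hypotheses of \cite{A} on compactness and projectors hold trivially.

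The points $(0,0)$, $(1,1)$, $(3,3)$, $(2,-1)$ and $(-1,2)$ are equilibria, and all are amenable for the exponent $\alpha_0$.
\begin{itemize}
\item The horizontal leaf of $(3,3)$ contains $(2,-1)$ and $(-1,2)$, whose difference lies in $\E^+$. So neither this leaf nor the amenable set is a graph over $\E^-$.
\item The vertical leaf of $(2,-1)$ meets the admissible set $\E^-$ at both $(0,0)$ and $(1,1)$.
\end{itemize}
Hence Theorems 3.1.1 and 4.1.1 of \cite{A}, and the uniqueness in its Theorem 3.2.1, fail under the one-sided conditions alone. Positive exponents do not help. Multiplying all solutions by $e^{-\gamma t}$ gives a cocycle over the shift on $\R$ with the same leaves at time $0$ and with exponents $\gamma\pm\ell$.

\subsection{Existence for arbitrary exponents}
In this generality the horizontal construction uses compactness. Let $\alpha_K$ be the Kuratowski measure of noncompactness and let $\alpha^+\ge\sup\alpha_0$. We say that $\psi$ is \emph{asymptotically compact along the past of $q$} if for all integers $n,m\ge0$ and bounded sets $\mathcal B$
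\[
\alpha_K\bigl(\psi^m(\vartheta^{-n-m}q,\mathcal B)\bigr)\le\gamma_n(m)e^{-\alpha^+m}\alpha_K(\mathcal B),\qquad\text{where }\lim_{m\to\infty}\gamma_n(m)=0.
\]
The hypothesis \textbf{(ACOM)} of \cite{A} implies this when the backward orbit of $q$ is precompact. It is also the form that the proof of \cite[Lemma 2.3.1]{A} requires.

\begin{proposition}
Let $\textbf{(H3)}^-_w$ be satisfied.
\begin{enumerate}
\item[1)] If $\textbf{(H3)}^+_w$ also holds, then item 3) of Theorem \ref{th:main} is valid with ``at least one point'' in place of ``exactly one point'' and with $e^{-\beta(t,q)}$ in place of $\rho^te^{-\nu(t,q)}$. The value $\mu=c$ now applies to the sets $\M_t$ below.
\item[2)] Let $\psi$ be asymptotically compact along the past of $q$, and let $z$ be a complete trajectory over $q$. Then $z$ belongs to a family of pairwise pseudo-ordered complete trajectories whose sections $\M_t$, $t\in\R$, are admissible over $\vartheta^tq$ with the bounds of item 2) of Theorem \ref{th:main}.
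\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:bvp} remains valid, since its proof uses only $\textbf{(SQ)}^-$.

1) Let $G_N$ be the set of $x$ with $\Pi^-\psi^N(q,x)=\Pi^-\psi^N(q,v)$. By Lemma \ref{lem:bvp} it is a graph over $\E^+(q)$, and it contains $v$. Any two of its points have $W(N)\ge0$, so $W\ge0$ on $[0,N-1]$ by $\textbf{(SQ)}^+$. The contraction argument above therefore gives a point $m_N\in G_N\cap\M$. For a fixed $m\in\M$ we have, as in \cite{Rom},
\[
|m_N-v|_-\le|m_N-v|_+\le\varkappa|m_N-m|_-+|m-v|_+.
\]
So $|m_N|_-$ is bounded, and a subsequence of $m_N$ converges to some $v^*\in\M$. The trajectories of $v$ and $v^*$ have $W\ge0$ on $I_+$. Then $\textbf{(SQ)}^+$ gives $c\|\Delta(t)\|^2\le W(0)$ for $t\ge1$, and we conclude by \eqref{eq:phase} and \eqref{eq:lip}.

2) Use the exponent $\alpha_0$. Let $u_N^p$ solve \eqref{eq:bvp} with $\sigma=-$, so that $u_N^0=z$. The pair $u_N^p,u_N^{p'}$ has $W(-N)\le0$. Hence $W\le0$ on $[-N+1,\infty)$, and
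\[
c\|\Delta(-n)\|^2\le-W(-n)\le-W(0)\le M\|p-p'\|^2\quad\text{for }0\le n<N.
\]
So the maps $p\mapsto u_N^p(-n)$ are Lipschitz uniformly in $N$, and $\|u_N^p(-n)-z(-n)\|\le Ce^{\alpha^+n}\|p\|$. Use the last bound at time $-n-m$, discarding finitely many $N$. It gives
\[
\alpha_K\{u_N^p(-n)\mid N>n\}\le C\gamma_n(m)e^{\alpha^+n}\|p\|
\]
for every $m$, so this set is precompact. By the Arzel\`a--Ascoli theorem and a diagonal choice, along one subsequence $u_N^p$ converges to a complete trajectory $u^p$ for every $p$.

These trajectories are pairwise pseudo-ordered, so \eqref{eq:coercive} holds on each set $\M_t:=\{u^p(t)\mid p\in\E^-(q)\}$. It remains to see that the continuous map $p\mapsto\Pi^-u^p(t)$ is onto. Fix $s\le\min\{0,t-1\}$. For the pair $u^p,u^{p'}$ we have
\[
c\|\Delta(s)\|^2\le-W(s)\le-W(t)\le M\|\Pi^-\Delta(t)\|^2,
\]
and $\|p-p'\|$ is at most a fixed multiple of $\|\Delta(s)\|$ by \eqref{eq:lip}. Surjectivity follows as in Lemma \ref{lem:bvp}.
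\end{proof}

\end{document}
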